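\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\def\Sg{\Sigma}
\def\cS{{\cal S}}
\def\J{{\cal J}}
\def\cL{{\cal L}}
\def\cC{{\cal C}}
\def\bc{{\mathbb C}}
\def\br{{\mathbb R}}
\def\p{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\im{\operatorname{Im}}
\def\supp{\operatorname{supp}}
\def\dv{\operatorname{div}}
\begin{document}
\sloppy
\title{The Complex Structure on the Space of\\ String World-Sheets Determines Space-Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The time-like surfaces with given boundary in a Lorentzian 4-manifold
form an infinite-dimensional manifold $\cS$ with a formally integrable
complex structure. We prove that the germ of this structure at a single
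point of $\cS$ determines the conformal geometry of space-time around
the corresponding surface. In fact, every local biholomorphism between
two such spaces is induced by a conformal map. The result holds for
smooth metrics of any signature in every dimension $\geq 3$, and so
classifies the knot spaces of Brylinski \cite{bryl} and the world-sheet
spaces of LeBrun \cite{leb93} up to local biholomorphism. For closed
submanifolds of connected Riemannian manifolds, we also show that a
biholomorphism between connected components comes from a global
conformal diffeomorphism.
\end{abstract}

\section{Introduction}
An infinitesimal deformation of a knot in a Riemannian 3-manifold, or
of a string world-sheet in a 4-dimensional space-time, is a normal
vector field, and can be turned through a right angle. Brylinski
\cite{bryl} and LeBrun \cite{leb93} showed that the resulting
almost-complex structure $\J$ on the space $\cS$ of all such
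submanifolds has vanishing Nijenhuis tensor; see \cite{fl} for another
proof. In finite dimensions this would end the local theory, since the
Newlander-Nirenberg Theorem makes any two points look alike. The
purpose of this paper is to show that the opposite is true of $\cS$:
{\em every biholomorphism between open sets of world-sheets is locally
induced by a conformal map of the underlying space-times}
(Theorem \ref{main}). Nothing is assumed about the biholomorphism
except smoothness. The metrics need not be real-analytic, the sheets
may have boundary, and the two space-times are not assumed to have the
same dimension or signature.

An arbitrarily small open piece of the abstract manifold $(\cS,\J)$
therefore remembers the dimension of space-time, the events swept out
by its world-sheets, and the light cones at those events. Even in flat
space, $\cS$ is far from locally homogeneous. Two knots in $S^3$ have
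biholomorphically equivalent germs of neighborhoods only if a
M\"obius transformation takes one to the other. Globally, a single
isotopy class of knots, regarded as an almost-complex manifold,
determines the whole ambient conformal 3-manifold, and has no
automorphisms but the conformal ones (Theorem \ref{global}).

The question of how nearly $\cS$ resembles an ordinary complex
manifold was taken up by Lempert \cite{lemp} for knots and by LeBrun
\cite{leb93} in general; see also \cite{wang}. For real-analytic
metrics, they found many local holomorphic functions but no
holomorphic charts. This distinguishes $\cS$ from a vector space,
but does not distinguish one space $\cS$ from another. The closest
reconstruction theorems known to us are finite-dimensional. LeBrun
\cite{leb84} recovered a conformal 3-manifold from its twistor CR
manifold. D\'eev and Rogov \cite{dr} recently proved that the complex
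structure of a compact complex surface of knots in $M^3$ determines the
conformal structure of $M$. There, $M$ and the position of each knot in
it are given; here they are what must be recovered.

Since the Nijenhuis tensor vanishes, we need an invariant of a different
kind. The linearized Cauchy-Riemann equation along a disc in $\cS$
turns out to be an equation of Lewy type, and we ask which
high-frequency tangent vectors extend to approximate solutions
concentrated at the center of the disc. The answer is a
biholomorphic invariant, and is governed by a family of Hermitian forms
of rank 2, from which the points of the world-sheet can be read off. The
approximate solutions are those of H\"ormander's work on
non-solvability \cite{hor}. The plan of first determining the differential of a
biholomorphism is borrowed from Royden's theorem on Teichm\"uller space
\cite{roy}, and the passage to a point transformation
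adapts the idea behind B\"acklund's theorem on contact
transformations (cf.\ \cite{olv}).

\section{World-Sheets and Their Levi Forms}
Throughout, $(M,g)$ is a smooth pseudo-Riemannian manifold of dimension
$n=d+2\geq 3$, and $\la\ ,\ \ra$ is the complex-bilinear extension of
$g$ to vectors and covectors. Primes refer to a second such manifold
$(M',g')$. A diffeomorphism $f$ is {\em conformal} at a point if
$f^*g'$ is there a non-zero, possibly negative, multiple of $g$.

\begin{defn}
A {\em world-sheet} is a non-empty compact $d$-dimensional submanifold
$\Sg\subset M$, possibly with boundary, such that $g$ is definite on
$\nu=(T\Sg)^\perp$, together with an orientation of $\nu$. We write
$\cS_{M,B}$ for the set of world-sheets with a given, possibly empty,
boundary $B$.
\end{defn}

When $M$ is oriented, this is the space studied in \cite{leb93}. We
orient $\nu$ rather than $\Sg$ so that all conformal maps will act
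holomorphically. Let $\varepsilon=\pm1$ be the sign of $g|_\nu$. The
metric $\varepsilon g$ and the rotation by $+90^\circ$ make $\nu$ a Hermitian line
bundle, on which the normal connection $\nabla$ is unitary.

Let $t\geq0$ be a defining function for $B$ in $\Sg$, with $t=1$ if
$B=\emptyset$. The tangent space of $\cS_{M,B}$ at $\Sg$ is the
Fr\'echet space
$$E=\{v\in C^\infty(\Sg,\nu)\ |\ v|_B=0\},$$
and $\J$ acts on it as multiplication by $i$. The map
$v\mapsto\tilde v:=v/t$ is an isomorphism from $E$ to
$C^\infty(\Sg,\nu)$. If $\tau$ is the normal exponential map, then
$y\mapsto\Sg_y:=\tau(y(\Sg))$ is a chart for $\cS_{M,B}$, defined on a
convex neighborhood $U$ of $0\in E$.

\begin{defn}
A map between almost-complex Fr\'echet manifolds is {\em holomorphic}
if it is smooth and its differential is complex-linear. A
{\em biholomorphism} is a holomorphic diffeomorphism.
\end{defn}

Smoothness has its usual meaning \cite{ham}: all iterated directional
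derivatives exist and are jointly continuous. We will use the following
consequence of joint continuity. If $\Psi:U\times E^j\to E'$ is continuous and
multilinear in the last $j$ variables, and $y$ ranges over a compact
subset of $U$, then for each $k$ there are $l$ and $C$ with
\begin{equation}\label{cont}
\|\Psi(y;u_1,\dots,u_j)\|_{C^k}\leq C\|u_1\|_{C^l}\cdots\|u_j\|_{C^l}.
\end{equation}

Let us express $\J$ in our chart. Take local coordinates $x^j$ on
$\Sg$ and a unitary fiber coordinate $z$ on $\nu$, and regard them as
coordinates on $M$ by means of $\tau$. The complexified conormal
space of $\Sg_y$ is spanned by $\alpha=dz-p_jdx^j$ and $\bar\alpha$,
where $p_j=\p_jy$. Its covectors of types $(1,0)$ and $(0,1)$ form its two
null lines. The first of these is thus spanned by
$$\theta=\alpha+\mu\bar\alpha,\qquad \la\theta,\theta\ra=0,$$
where $\mu=\mu(x,z,p)$ is a smooth function vanishing at $z=p=0$.
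Differentiating $\la\theta,\theta\ra=0$ with respect to $p_j$ and
$\bar p_j$ gives
\begin{equation}\label{mu}
\mu_{p_j}=\frac{\la\theta,dx^j\ra}{\la\theta,\bar\alpha\ra},\qquad
\mu_{\bar p_j}=\mu\,\mu_{p_j}.
\end{equation}
Evaluated on the 1-jet of $y$, the coefficient $\mu$ is a global section of
$\nu^{\otimes2}$. Hence $\theta_yu:=u+\mu\bar u$ defines a real-linear
automorphism of $E$, and $\J$ is given at $y$ by
$\theta_y\J=i\theta_y$.

\begin{defn}
For $\xi\in T_s^*\Sg$, let $\xi^\sharp\in T_s\Sg$ be the vector dual to
$\xi$ with respect to $\varepsilon g$. The {\em Levi form} of $\xi$ is
the Hermitian form on $E$ given by
$$\cL_\xi(v)=\im\left(\overline{\tilde v}\;\nabla_{\xi^\sharp}\tilde v\right)(s).$$
\end{defn}

If $\xi\neq0$, the functionals $\tilde v(s)$ and
$\nabla_{\xi^\sharp}\tilde v(s)$ are independent, even when $s\in B$.
Thus $\cL_\xi$ has rank 2 and signature $(1,1)$. Its kernel is
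\begin{equation}\label{ker}
K(\ell)=\{v\in E\ |\ \tilde v(s)=0,\ \nabla\tilde v|_\ell=0\},
\qquad \ell=\br\xi^\sharp\subset T_s\Sg .
\end{equation}
In the next three sections we show that the family of subspaces $K(\ell)$ is
a biholomorphic invariant.

\section{Formal Discs}
Let $\Delta\subset\bc$ be a small closed disc about $0$, with
coordinate $w=w_1+iw_2$. An object on $\Delta\times\Sg$ is {\em flat} if
it vanishes to infinite order along $w=0$. The failure of a smooth map
$y:\Delta\to U$ to be holomorphic is measured by
$$e(y):=\tfrac12\theta_y\left(y_{w_1}+\J y_{w_2}\right)
=y_{\bar w}+\mu\,\overline{y_w}.$$
We cannot expect to solve $e(y)=0$, but a formal solution will suffice.

\begin{defn}
A {\em formal disc} is a smooth map $y:\Delta\to U$ such that $y(0)=0$
and $e(y)$ is flat. Then $y=wv+O(|w|^2)$ for some $v\in E$, called the
{\em velocity} of $y$.
\end{defn}

\begin{lem}
Every $v\in E$ is the velocity of a formal disc.
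\end{lem}
\begin{proof}
We seek a formal series $y=wv+\bar w(\cdots)$ with
$y_{\bar w}=-\mu\overline{y_w}$. Because $\mu$ vanishes on the zero jet,
the terms of total degree $m-1$ on the right involve only terms of
degree $<m$ in $y$. The coefficients are thus determined recursively,
and the factor $\overline{y_w}$ makes them all vanish on $B$. Now apply
Borel's lemma to $y/t$.
\end{proof}

Let $D_yu=\frac{d}{dr}e(y+ru)|_{r=0}$ be the linearized operator. Along
a formal disc it is essentially a single complex vector field.

\begin{propn}\label{normal}
Let $y$ be a formal disc with velocity $v$. There is a smooth family
$\rho_w$ of unitary automorphisms of $\nu$, covering diffeomorphisms of
$\Sg$, with $\rho_0={\rm id}$, and a smooth family $X=X(w)$ of complex
vector fields on $\Sg$ satisfying
\begin{equation}\label{X}
\xi(X)=-\tfrac i2\,w\,\cL_\xi(v)+O(|\xi||w|^2),
\end{equation}
with the following property. If we put $h=\rho^*(\theta_yu)$ and
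$L=\p_{\bar w}+t^2X$, then in any local frame of $\nu$
$$\rho^*(D_yu)=Lh+ch+Qh ,$$
where $c$ is a smooth function, and $Q$ is a real-linear differential
operator with flat coefficients which differentiates only along $\Sg$.
\end{propn}
\begin{proof}
Write $e=e(y)$ and $h_0=u+\mu\bar u$, and let $\p_j\mu$ and
$\p_{\bar w}\mu$ denote total derivatives. By (\ref{mu}),
\begin{align*}
D_yu&=u_{\bar w}+\mu\overline{u_w}+\overline{y_w}
\left(\mu_zu+\mu_{\bar z}\bar u+\mu_{p_j}(\p_ju+\mu\,\p_j\bar u)\right)\\
&=\p_{\bar w}h_0+\overline{y_w}\left(\mu_{p_j}\p_jh_0+\mu_zh_0\right)+R\bar u,
\end{align*}
where
$R=-\p_{\bar w}\mu+\overline{y_w}(\mu_{\bar z}-\mu\mu_z-\mu_{p_j}\p_j\mu)$.
On the other hand,
$$\p_{\bar w}\mu=\mu_zy_{\bar w}+\mu_{\bar z}\overline{y_w}
+\mu_{p_j}(\p_jy_{\bar w}+\mu\,\p_j\overline{y_w}).$$
Substituting $y_{\bar w}=e-\mu\overline{y_w}$ gives
$R=-\mu_ze-\mu_{p_j}\p_je$, which is flat. It remains to simplify the
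vector field $L_0=\p_{\bar w}+\overline{y_w}\mu_{p_j}\p_j$.

Define $F:\Delta\times\Sg\to M$ by $F(w,s)=\tau(y(w)(s))$. Call a
vector on $\Delta\times\Sg$ {\em horizontal} if its image under $F_*$
is normal to $\Sg_{y(w)}$. This defines a connection on
$\Delta\times\Sg\to\Delta$. Let $Z$ and $\bar Z$ be the horizontal
lifts of $\p_w$ and $\p_{\bar w}$. In the coframe
$(\alpha,\bar\alpha,dx^j)$, the vector $F_*L_0$ has components
$(y_{\bar w},\overline{y_w},\overline{y_w}\mu_{p_j})$. By (\ref{mu}),
the normal vector dual to
$\overline{y_w}\,\theta/\la\theta,\bar\alpha\ra$ has components
$(-\mu\overline{y_w},\overline{y_w},\overline{y_w}\mu_{p_j})$. These
differ only by $e$, so $L_0-\bar Z$ is a flat vertical field.

Since $F$ is independent of $w$ along $B$, we have $Z=\p_w$ there, and
$F_*Z=tV$ for a smooth complex normal field $V$. The curvature
$\Omega=[Z,\bar Z]$ is vertical. If $T$ is a vertical field, so are
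$[Z,T]$ and $[\bar Z,T]$, and the Levi-Civita connection of $M$ therefore gives
\begin{align*}
\la F_*\Omega,F_*T\ra
&=\la\nabla_ZF_*\bar Z-\nabla_{\bar Z}F_*Z,\,F_*T\ra\\
&=-\la F_*\bar Z,\nabla_TF_*Z\ra+\la F_*Z,\nabla_TF_*\bar Z\ra\\
&=t^2\left(\la V,\nabla_T\bar V\ra-\la\bar V,\nabla_TV\ra\right).
\end{align*}
Thus $\Omega$ is divisible by $t^2$. At $w=0$ we have
$V=\tilde v\,\p_z$ and $\la\p_z,\p_{\bar z}\ra=\varepsilon/2$, so that
$\xi(\Omega)=-it^2\cL_\xi(v)$ there.

Parallel transport along the rays from $0\in\Delta$ yields
diffeomorphisms of $\Sg$ which fix $B$. Lift them smoothly to unitary
automorphisms $\rho_w$ of $\nu$, with $\rho_0={\rm id}$, and pull
everything back by $\rho$. Then $\Omega$ is still divisible by $t^2$, and
the Euler field ${\cal R}=w\p_w+\bar w\p_{\bar w}$ is horizontal, i.e.\
${\cal R}=wZ+\bar w\bar Z$. Write $\bar Z=\p_{\bar w}+a$. Computing
$[{\cal R},\bar Z]$ from the two expressions for $\cal R$ gives
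${\cal R}a+a=w\Omega$, whence
$$a(w)=w\int_0^1r\,\Omega(rw)\,dr .$$
So $a=t^2X$, with $X$ as in (\ref{X}).
\end{proof}

The factor $t^2$ will allow us to treat boundary points and interior
points alike. Below, $O\subset\Sg$ is a coordinate ball or
half-ball over which $\nu$ is trivialized, and $\cL_\xi$ is extended
complex-linearly in $\xi$.

\begin{lem}\label{wkb}
Let $L$ be as above.
\begin{itemize}
\item[(a)] For each $\phi_0\in C^\infty(O)$, there is a smooth $\phi$ on
$\Delta\times O$ such that $L\phi$ is flat and
$\phi=\phi_0+t^2\left(\frac i2|w|^2\cL_{d\phi_0}(v)+O(|w|^3)\right)$,
locally uniformly on $O$.
\item[(b)] For each $\chi\in C_c^\infty(O)$ and each smooth function $b$ on
$\Delta\times O$, there is a smooth $q$ supported in
$\Delta\times\supp\chi$ such that $q|_{w=0}=\chi$ and $Lq+bq$ is flat.
\end{itemize}
\end{lem}
\begin{proof}
With $\phi=\phi_0+t^2\psi$, the equations are
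$\psi_{\bar w}=-X\phi_0-X(t^2\psi)$ and $q_{\bar w}=-t^2Xq-bq$. Solve
them in formal series, by induction on the total degree, with $\psi$
and $q-\chi$ divisible by $\bar w$, and apply Borel's lemma. The
leading term of $\psi$ comes from (\ref{X}).
\end{proof}

\section{Beams}
Consider a family of smooth maps $u_\lambda:\Delta\to E$, defined for
large $\lambda>0$. Call it {\em moderate} if each of the norms
$\sup_w\|u_\lambda(w)\|_{C^k}$ is bounded by some power of $\lambda$,
and {\em negligible} if each is $O(\lambda^{-N})$ for every $N$.

\begin{defn}
A {\em beam} along a formal disc $y$ is a moderate family $u_\lambda$,
supported in $|w|\leq\lambda^{-1/3}$, such that $D_yu_\lambda$ is
negligible.
\end{defn}

On $|w|\leq\lambda^{-1/3}$, flat functions and their derivatives are
$O(\lambda^{-N})$ for every $N$. By Proposition \ref{normal}, then,
$u_\lambda$ is a beam iff $h_\lambda=\rho^*(\theta_yu_\lambda)$ is
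moderate, has the stated support, and $(L+c)h_\lambda$ is negligible
in local frames. Note that $h_\lambda(0)=u_\lambda(0)$.

\begin{propn}\label{transport}
Let $\Phi$ be a holomorphic map from a neighborhood of
$\Sg\in\cS_{M,B}$ to $\cS_{M',B'}$, with differential $A:E\to E'$ at
$\Sg$. If $u_\lambda$ is a beam along a formal disc $y$ with velocity
$v$, then $\Phi\circ y$ is a formal disc with velocity $Av$, and
$d\Phi_yu_\lambda$ is a beam along it.
\end{propn}
\begin{proof}
Put $\Lambda(y)=\theta'_{\Phi(y)}\circ d\Phi_y\circ\theta_y^{-1}$.
Since $\Phi$ is holomorphic, $e(\Phi\circ y)=\Lambda(y)e(y)$ for every
smooth $y$. This gives the first claim. Differentiating in the direction
$u_\lambda$ gives
$$D_{\Phi\circ y}(d\Phi_yu_\lambda)
=\Lambda(y)D_yu_\lambda+(d\Lambda_yu_\lambda)\,e(y).$$
Now apply (\ref{cont}) on the compact set $y(\Delta)$. It shows that
$d\Phi_yu_\lambda$ is moderate, and that both terms on the right are
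negligible, the second because $e(y)$ is flat.
\end{proof}

Given an interior point $s\in\Sg$ and $0\neq\xi\in T_s^*\Sg$, choose
an interior coordinate ball $O$ centered at $s$ and a function
$\chi\in C_c^\infty(O)$ with $\chi(0)=1$. Define the {\em wave packet}
$$\pi_\lambda=\chi(x)\,e^{i\lambda\xi\cdot x-\lambda|x|^2}\in E .$$
It is important that this does not depend on any choice of disc.

\begin{propn}\label{pos}
If $\cL_\xi(v)>0$, then every formal disc with velocity $v$ carries a
beam with $u_\lambda(0)=\pi_\lambda$.
\end{propn}
\begin{proof}
Apply Lemma \ref{wkb} with $\phi_0=\xi\cdot x+i|x|^2$ and $b=c$. Then
$$\im\phi=|x|^2+\tfrac12t^2|w|^2\cL_{\xi\cdot dx}(v)+O(|w|^3).$$
The coefficient of $|w|^2$ is positive near $x=0$, and the first term
dominates elsewhere. So $\im\phi\geq\delta|w|^2$ for some $\delta>0$,
whenever $x\in\supp\chi$ and $w$ is small. Let $\zeta$ be a cut-off
function supported in the unit disc and equal to 1 near 0, and set
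$h_\lambda=\zeta(\lambda^{1/3}w)\,q\,e^{i\lambda\phi}$. This is moderate, and
$$(L+c)h_\lambda=\zeta(\lambda^{1/3}w)\,(i\lambda qL\phi+Lq+cq)\,e^{i\lambda\phi}
+\lambda^{1/3}\zeta_{\bar w}(\lambda^{1/3}w)\,q\,e^{i\lambda\phi}.$$
The first term is negligible by flatness. The second is negligible because
$\lambda\im\phi\geq{\rm const}\cdot\lambda^{1/3}$ on its support.
\end{proof}

\begin{propn}\label{neg}
Let $O\subset\Sg$ be a coordinate ball or half-ball, let
$\chi\in C_c^\infty(O)$, and let $\Gamma\subset\br^d$ be a closed cone
such that $\cL_{\eta\cdot dx}(v)<0$ on $\supp\chi$ for all
$\eta\in\Gamma-\{0\}$. If $u_\lambda$ is a beam along a formal disc with
velocity $v$, then for every $N$
$$\left|\int_O\chi\,u_\lambda(0)\,e^{-i\eta\cdot x}dx\right|
\leq C_N(1+|\eta|)\lambda^{-N},\qquad\eta\in\Gamma .$$
\end{propn}
\begin{proof}
Extend each $x^j$ to $\phi^j$ by Lemma \ref{wkb}(a), and let
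$\phi=\sum\eta_j\phi^j$. Then
$$\im\phi=t^2\left(\tfrac12|w|^2\cL_{\eta\cdot dx}(v)+O(|\eta||w|^3)\right)\leq0$$
for $x\in\supp\chi$, $\eta\in\Gamma$, and $w$ in a disc independent of
$\eta$. Thus $|e^{-i\phi}|\leq1$ there. Take $q$ from Lemma
\ref{wkb}(b) with $b=\dv(t^2X)-c$, and set
$$I(w)=\int_Oh_\lambda\,q\,e^{-i\phi}dx ,$$
so that $I(0)$ is the integral to be estimated. Since $t^2X$ vanishes
on $B$, the divergence theorem produces no boundary term, and
$$I_{\bar w}=\int_O\left[q\,(L+c)h_\lambda+h_\lambda(L+b)q
-ih_\lambda q\,L\phi\right]e^{-i\phi}dx .$$
Each term is $O((1+|\eta|)\lambda^{-N})$. As $I$ is supported in
$|w|\leq\lambda^{-1/3}$, the Cauchy-Pompeiu formula gives
$|I(0)|\leq2\lambda^{-1/3}\sup|I_{\bar w}|$.
\end{proof}

We note in passing that beams already rule out holomorphic charts, and
even holomorphic imbeddings, without the analyticity assumed in \cite{leb93}.

\begin{cor}
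The differential of a holomorphic map from an open subset of $\cS_{M,B}$
to a complex Fr\'echet space is at no point a topological imbedding.
\end{cor}
\begin{proof}
Let $\Phi$ be such a map, and take a beam with
$u_\lambda(0)=\pi_\lambda$. As in Proposition \ref{transport},
$\p_{\bar w}(d\Phi_yu_\lambda)\to0$ uniformly in each seminorm. By the
Cauchy-Pompeiu formula, $d\Phi_0\pi_\lambda\to0$. But
$\pi_\lambda(s)=1$.
\end{proof}

\section{The Differential of a Biholomorphism}
Now let $\Phi$ be a biholomorphism from a neighborhood of
$\Sg\in\cS_{M,B}$ onto a neighborhood of
$\Sg'=\Phi(\Sg)\in\cS_{M',B'}$, and let $A:E\to E'$ be its
differential at $\Sg$.

\begin{propn}\label{levi}
For each non-zero covector $\xi$ at an interior point of $\Sg$, there
is a non-zero $\eta\in T^*\Sg'$ such that
$A(\ker\cL_\xi)=\ker\cL'_\eta$.
\end{propn}
\begin{proof}
We first claim that there is an $\eta\neq0$ for which
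\begin{equation}\label{implies}
\cL_\xi(v)>0\ \Longrightarrow\ \cL'_\eta(Av)\geq0\qquad\forall v\in E.
\end{equation}
If not, then for each $\eta\neq0$ there is a $v$ with
$\cL_\xi(v)>0>\cL'_\eta(Av)$. By Propositions \ref{pos} and
\ref{transport}, $A\pi_\lambda$ is the central value of a beam along a
formal disc with velocity $Av$, for each of these $v$.

Fix $s'\in\Sg'$. By compactness of the sphere, $T^*_{s'}\Sg'$ is a
finite union of closed cones, to each of which Proposition \ref{neg}
applies for one such $v$, provided $\chi$ is supported close enough to
$s'$. The Fourier transform of $G_\lambda=\chi A\pi_\lambda$, extended
by zero, is therefore $O((1+|\eta|)\lambda^{-N})$ on all of
$\br^{d'}$. Since $A\pi_\lambda$ is moderate and vanishes on $B'$,
we also have $\|G_\lambda\|_{H^1(\br^{d'})}=O(\lambda^m)$ for some
$m$. Splitting the Plancherel integral at $|\eta|=r\geq1$, we get
$$\|G_\lambda\|^2_{L^2}\leq C_Nr^{d'+2}\lambda^{-2N}+Cr^{-2}\lambda^{2m}.$$
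Take $r$ to be a large power of $\lambda$, and then take $N$ large. With a
partition of unity, this shows that $\|A\pi_\lambda\|_{L^2(\Sg')}$
decays faster than every power of $\lambda$. The interpolation
inequality $\|u\|^2_{H^k}\leq C\|u\|_{L^2}\|u\|_{H^{2k}}$ now shows that
$A\pi_\lambda\to0$ in $E'$. This contradicts the continuity of $A^{-1}$,
and so proves (\ref{implies}).

Both $H=\cL_\xi$ and $H'=\cL'_\eta\circ A$ have rank 2 and signature
$(1,1)$. Suppose that $k\in\ker H$ but $k\notin\ker H'$. If $H(v)>0$,
then (\ref{implies}) and continuity give $H'\geq0$ on the span of $v$
and $k$. Since $H'$ is indefinite on the 2-dimensional space $E/\ker H'$,
it follows that $v\in\bc k+\ker H'$. But the open set $\{H>0\}$ does
not lie in a hyperplane. Thus $\ker H\subset\ker H'$, and both have
codimension 2.
\end{proof}

\begin{thm}\label{linear}
There is a unique diffeomorphism $\kappa:\Sg\to\Sg'$, covered by a smooth
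complex-linear bundle isomorphism $T:\nu\to\nu'$, such that
$$(Av)(\kappa(s))=T\,v(s)\qquad\forall v\in E,\ s\in\Sg .$$
In particular, $\dim M=\dim M'$.
\end{thm}
\begin{proof}
The subspaces (\ref{ker}) are parameterized bijectively by the compact
space ${\mathbb P}T\Sg$. Suppose that $AK(\ell_i)=K(\ell_i')$, with
$\ell_i\to\ell$ and $\ell'_i\to\ell'$. Any $v\in K(\ell)$ is a limit of
elements of $K(\ell_i)$, obtained by subtracting from $v$ small
multiples of two fixed sections. Hence $AK(\ell)\subset K(\ell')$, and
equality holds by codimension. Proposition \ref{levi} thus extends to
boundary points. Applying it to $\Phi^{-1}$ as well, we see that $A$
induces a homeomorphism ${\mathbb P}T\Sg\to{\mathbb P}T\Sg'$.

Let $I_s=\{v\in E\ |\ \tilde v(s)=0\}$. We claim that
$AI_s=I_{\kappa(s)}$ for a bijection $\kappa:\Sg\to\Sg'$. If
$\ell_1\neq\ell_2$, then $K(\ell_1)+K(\ell_2)$ equals $I_s$ when both
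lines are based at $s$, and equals $E$ when their base-points differ.
So if either of $d,d'$ is at least 2, then both are, and the claim follows.

If $d=d'=1$, we already have a homeomorphism $\kappa:\Sg\to\Sg'$ with
$AK(s)=K(\kappa(s))$. Take coordinates centered at $s$ and
$\kappa(s)$, and sections $v_0,v_1,v_2\in E$ with $\tilde v_k=x^k$ near
$s$ in a local frame. Put $\psi_k=\widetilde{Av_k}$, also in a local
frame. For a nearby point $x=a$, with image $b=\kappa(a)$, we have
$v_2-2av_1+a^2v_0\in K(a)$. Thus $\psi_2-2a\psi_1+a^2\psi_0$ has a
double zero at $b$, while $\psi_2$ has a double zero at $0$. Evaluating
the 1-jet at $0$ gives
$$a\,\psi_1(0)=O(a^2+b^2),\qquad a\,\frac{d\psi_1}{dx'}(0)=O(a^2+|b|).$$
Since $v_1\notin K(s)$, the 1-jet of $\psi_1$ at $0$ is non-zero, so
$a=O(|b|)$. By symmetry $b=O(|a|)$, and hence $\psi_1(0)=0$. As
$I_s=K(s)+\bc v_1$, this proves the claim.

For $h\in C^\infty(\Sg)$ we have $(h-h(s))v\in I_s$, and so
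\begin{equation}\label{ratio}
h\circ\kappa^{-1}=\widetilde{A(hv)}\,/\,\widetilde{Av}
\end{equation}
wherever the denominator is non-zero. Thus $\kappa^{-1}$ is smooth, and
by symmetry so is $\kappa$. The relation $AI_s=I_{\kappa(s)}$ now says
that $\tilde v\mapsto\widetilde{Av}$ is induced by a bundle isomorphism
over $\kappa$, which is smooth because it preserves smooth sections.
Multiplying it by the smooth positive function $(t'\circ\kappa)/t$
gives $T$. Uniqueness is clear from (\ref{ratio}).
\end{proof}

\section{Reconstruction of Space-Time}
We have matched the points of each sheet with those of its image. It
remains to see that two sheets through the same point send it to the
same place.

\begin{thm}\label{main}
Let $(M,g)$ and $(M',g')$ be smooth pseudo-Riemannian manifolds of
dimension $\geq3$, and let $\Phi$ be a biholomorphism from a
neighborhood of $\Sg\in\cS_{M,B}$ onto a neighborhood of
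$\Sg'=\Phi(\Sg)\in\cS_{M',B'}$. Then there is a diffeomorphism $f$ from
a neighborhood of $\Sg$ in $M$ onto a neighborhood of $\Sg'$ in $M'$
such that, for every $S\in\cS_{M,B}$ sufficiently near $\Sg$,
\begin{itemize}
\item[(a)] $f$ is conformal at each point of $S$, and
\item[(b)] $\Phi(S)=f(S)$.
\end{itemize}
The restriction of $f$ to each such $S$ is uniquely determined by $\Phi$.
Conversely, any diffeomorphism which takes $\Sg$ to $\Sg'$ and
satisfies (a) defines a local biholomorphism by (b).
\end{thm}

The sheets near $\Sg$ sweep out a neighborhood of $\Sg-B$ in $M$, which
narrows to a wedge along $B$. Thus (a) says that $f$ is conformal on this
region, which is the only place where the metric affects $\J$. If
$B=\emptyset$, then $f$ is simply a conformal map of a neighborhood of
$\Sg$.

\begin{proof}
The converse holds because the differential of $S\mapsto f(S)$ is the
map of normal bundles induced by $df$. The same observation and
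Theorem \ref{linear} give uniqueness. For existence, work in charts
at $\Sg$ and $\Sg'$, and apply Theorem \ref{linear} at every $\Sg_y$,
$y\in U$. We obtain diffeomorphisms $\kappa_y:\Sg\to\Sg'$ and real
bundle isomorphisms $T_y:\nu\to\nu'$ with
\begin{equation}\label{dphi}
(d\Phi_yu)(\kappa_y(s))=T_y\,u(s).
\end{equation}
By (\ref{ratio}), with $h$ real, and the implicit function theorem,
$\kappa_y$ and $T_y$ vary smoothly, up to the boundary, as $y$ varies in any smooth
finite-dimensional family.

\medskip\noindent{\em The point map.}
Fix $y$ and an interior point $s$, and let $s'=\kappa_y(s)$. For
$u\in I_s$, set
$$k(u)=\left.\frac d{dr}\kappa_{y+ru}(s)\right|_{r=0}\in T_{s'}\Sg',
\qquad P(u)=\nabla(d\Phi_yu)|_{s'}\in{\rm Hom}_\br(T_{s'}\Sg',\nu'_{s'}).$$
Both are real-linear in $u$, and $P$ is surjective by (\ref{dphi}). If
$u_1,u_2\in I_s$, then $(d\Phi_{y+ru_1}u_2)(\kappa_{y+ru_1}(s))=0$
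for all small $r$, so that
$$d^2\Phi_y(u_1,u_2)(s')+P(u_2)k(u_1)=0 .$$
The symmetry of $d^2\Phi$ now gives $P(u_2)k(u_1)=P(u_1)k(u_2)$. If
$P(u_1)$ has rank $\leq1$, then $P(u_2)k(u_1)$ lies in a fixed real
line for all $u_2$. Since $P$ is surjective and $\nu'$ has real rank 2,
this forces $k(u_1)=0$. Such $u_1$ span $I_s$, so $k=0$.

Consequently the point
$$G(y,s)=\tau'\left(\Phi(y)(\kappa_y(s))\right)\in M'$$
has zero derivative in each direction $u\in I_s$. As $U$ is convex,
it depends only on $y(s)$. We may therefore define $f$ on
$W=\bigcup_{y\in U}(\Sg_y-B)$ by
$$f(\tau(y(s)))=G(y,s).$$
If $\sigma\in E$ is non-zero at $s_0$, then
$(a,s)\mapsto\tau(y(s)+a\sigma(s))$, $a\in\bc$, is a local
diffeomorphism at $(0,s_0)$. Hence $W$ is open and $f$ is smooth. By
construction, $f$ maps $\Sg_y-B$ diffeomorphically onto
$\Phi(\Sg_y)-B'$, and $df$ induces $T_y$ on the quotient
$TM/T\Sg_y$. In particular, $df$ is invertible.

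\medskip\noindent{\em Conformality.}
Because $\Phi$ is holomorphic, $T_y$ intertwines the complex structures
of the normal bundles of $\Sg_y$ and $\Phi(\Sg_y)$. The $(1,0)$
conormal $\theta$ of $\Sg_y$ is therefore a multiple of $f^*\theta'$, and
is null for $f^*g'$ as well as for $g$. As $\Sg_y$ ranges over the
sheets through a given $m\in W$, its conormal planes at $m$ fill an open
set of oriented definite 2-planes. Such planes correspond exactly to the
non-real points $[\theta]$ of the null quadric of $g$ in
${\mathbb P}(\bc\otimes T_m^*M)$. An open subset of this quadric is thus null
for $f^*g'$. Since $n\geq3$, the quadric is irreducible, and so
$$f^*g'=\pm e^{2\omega}g$$
on $W$, for a smooth function $\omega$. The standard transformation laws for
the Levi-Civita connection and the Schouten tensor ${\sf S}$ then read
\begin{equation}\label{closed}
\begin{aligned}
\nabla df&=d\omega\otimes df+df\otimes d\omega-g\otimes df({\rm grad}\,\omega),\\
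\nabla d\omega&={\sf S}_g-f^*{\sf S}_{g'}+d\omega\otimes d\omega
-\tfrac12\la d\omega,d\omega\ra g .
\end{aligned}
\end{equation}

\medskip\noindent{\em The boundary.}
Suppose $B\neq\emptyset$. Choose sections $\sigma_1,\dots,\sigma_l$ which
span every fiber of $\nu$. The sheets $y_a=t\sum a_j\sigma_j$,
$|a|\leq\delta$, form a compact family in $U$ for small $\delta$, and
cover a wedge
$$W_\epsilon=\{\tau(z)\ |\ z\in\nu_s,\ |z|<\epsilon\,t(s)\}.$$
Being conformal, $df$ respects the splitting into tangent and normal
spaces of $\Sg_y$, and is given on these by $d_sG$ and $T_y$. Hence $f$,
$df$, $(df)^{-1}$, $\omega$ and the tangential part of $d\omega$, evaluated at
$\tau(y_a(s))$, extend continuously to the compact set of all $(a,s)$,
$s\in\Sg$. So does the normal part of $d\omega$. Indeed,
$({\rm grad}\,\omega)^\perp=H-e^{2\omega}\hat H$, where $H$ and $\hat H$
are the mean curvature vectors of $\Sg_y$ for $g$ and $e^{2\omega}g$, and
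$\pm df(\hat H)$ is the mean curvature vector of $\Phi(\Sg_y)$.

The 1-jet of $(f,\omega)$ on $W_\epsilon$ thus stays in a compact set.
Differentiating (\ref{closed}) repeatedly, we find that all derivatives
of $f$ are bounded on $W_\epsilon$. Near a point of $B$, with $t$ as one of the
coordinates, $W_\epsilon$ is convex. By Whitney's extension theorem
\cite{whit}, a smooth function on a bounded convex open set, all of whose
derivatives are bounded, extends smoothly to $\br^n$. Imbed $M'$ in a
Euclidean space, patch these local extensions by a partition of unity,
and retract to $M'$. We obtain a smooth map, again called $f$, defined near $\Sg$
and equal to the old one on $W_\epsilon$.

Whether or not $B$ is empty, $f$ now imbeds the compact set $\Sg$ and has
invertible differential along it. It is therefore a diffeomorphism on a
neighborhood of $\Sg$. Every sheet near $\Sg$ lies in this
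neighborhood, and also in $W_\epsilon\cup B$ when $B\neq\emptyset$. So (a) and
(b) hold in the interior by construction, and on $B$ by continuity.
\end{proof}

\begin{cor}
The germ of $(\cS_{M,B},\J)$ at $\Sg$ determines the dimension of $M$,
the signature of $g$ up to overall sign, the diffeomorphism type of
$\Sg$, and the germ of the conformal structure along $\Sg-B$.
\end{cor}

\begin{cor}
Let $M$ be the round $n$-sphere or Minkowski $n$-space, $n\geq3$. The
germs of $\J$ at two connected world-sheets in $M$ are biholomorphic
iff a M\"obius transformation takes one sheet to the other, and every
biholomorphism of the germs is induced by such a transformation.
\end{cor}
\begin{proof}
By Liouville's theorem, a conformal map between connected open subsets of $M$
is the restriction of a M\"obius transformation, i.e.\ of an automorphism of
the conformal compactification.
\end{proof}

In particular, the type of a knot in $S^3$ is, up to mirror image, a
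local biholomorphic invariant of Brylinski's space.

\begin{cor}
The biholomorphism $\Phi$ preserves the K\"ahler metric
$\|v\|^2=\int_S|v|^2d{\rm vol}$ of \cite{leb93} near $\Sg$ iff $f^*g'=\pm g$
on the region swept out by the nearby sheets.
\end{cor}
\begin{proof}
We have $\|d\Phi\,v\|^2=\int_Se^{n\omega}|v|^2d{\rm vol}$ for every $v$.
\end{proof}

We conclude with the global form of the theorem.

\begin{thm}\label{global}
Let $M$ and $M'$ be connected Riemannian manifolds of dimension
$\geq3$, and let $\cC\subset\cS_{M,\emptyset}$ and
$\cC'\subset\cS_{M',\emptyset}$ be connected components. Then every
biholomorphism $\Phi:\cC\to\cC'$ is induced by a unique conformal
diffeomorphism $M\to M'$.
\end{thm}
\begin{proof}
For $S\in\cC$, Theorem \ref{main} provides a unique germ $f_S$ of conformal
imbedding along $S$, and a representative of it also serves for all
nearby sheets. By (\ref{closed}), a conformal map on a connected set is
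determined by its 2-jet at one point, so continuation along paths is
unique. If $S_r$ is a path in $\cC$ and $m_r\in S_r$ a path of points,
the germs of $f_{S_r}$ at $m_r$ form such a continuation. Every smooth path
in $M$ is traced by a point under some compactly supported isotopy. By the monodromy
theorem, the germ of $f_S$ at any point of $S$ therefore continues to a
conformal immersion of the universal cover of $M$ into $M'$.

We claim that, if $m_1\neq m_2$ are points of $S$, the continuation of
$f_S$ along any path from $m_1$ to $m_2$ takes the value $f_S(m_2)$ at
$m_2$. Since $n\geq3$ and $S$ has codimension 2, we may assume that the
path is an imbedded arc meeting $S$ only at its ends, and not tangent to $S$
there. On a thin box about the arc, choose coordinates
$(x,\xi_1,\xi_2)\in\br^d\times\br^2$ in which the arc is a segment of the
$\xi_1$-axis, and $S$ consists of the two discs
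$$D_1=\{\xi_1=0,\ \xi_2=0\},\qquad D_2=\{\xi_1=1,\ \xi_2=0\}.$$
Let $F_i$ be the continuation of $f_S$ from $D_i$ to the box. Given
compactly supported functions $a(x)$ and $b(x)$, with $0\leq a\leq1$ and
$b\geq0$ small, let $j_{a,b}:S\to M$ be the immersion which moves $D_1$ to
the graph $\xi_1=a$, moves $D_2$ to the graph $\xi_1=1+b$, and fixes the
rest of $S$. Let $j'_{a,b}:S\to M'$ be the immersion given by
$F_i\circ j_{a,b}$ on $D_i$ and by $f_S$ elsewhere. If $a<1+b$, the maps
$j_{ra,rb}$, $0\leq r\leq1$, are all imbeddings. By continuation, $j'_{a,b}$
is then an imbedding with image $\Phi(j_{a,b}S)$.

Now take $b=0$ and $a=\beta$, where $\beta=1$ exactly at $x=0$, so
that the two discs touch at $m_2$. The map $j'_{\beta,0}$ separates
every pair of points except possibly $\{m_1,m_2\}$; for we can restore
the inequality $a<1+b$ by altering $a$ or $b$ near $x=0$, without moving
either point of the pair. If $F_1(m_2)\neq F_2(m_2)$, then
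$j'_{\beta,0}$ is therefore an imbedding, and $\Phi(j_{r\beta,0}S)$ converges in
$\cC'$ as $r\to1$. Hence $j_{r\beta,0}S$ converges in $\cC$. This is
absurd, since its Hausdorff limit $j_{\beta,0}S$ is not a submanifold.
The claim follows.

Let $F$ be the multi-valued continuation of $f_{S_0}$ from one point
of one sheet $S_0\in\cC$. Since $\cC$ is path-connected, each
$S\in\cC$ has a component along which $f_S$ is a branch of $F$. Taking
$m_1$ in that component, we deduce from the claim that every branch of $F$ at any
$m_2\in S$ takes the value $f_S(m_2)$. The sheets of $\cC$ cover $M$,
so $F$ is a single-valued conformal immersion $f:M\to M'$, with
$f|_S=f_S|_S$ for all $S\in\cC$. This last property determines $f$ uniquely,
and the same construction for $\Phi^{-1}$ provides its inverse.
\end{proof}

\end{document}
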